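# Giant Shapiro Steps in Josephson Arrays: Widths and Stability at Any Rational Frustration

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a square array of overdamped Josephson junctions with $f=p/q$ flux quanta per plaquette, driven by a DC current and an AC current of high frequency $\omega$. For every $q\ge2$ and every noninteger winding number $\nu=n/m$, we construct the locked staircase states as convergent series. Their step has width $2|C|(4\omega)^{-Q}+O(\omega^{-Q-1})$, where $Q$ is the least common multiple of $m$ and $q$. We find $C$ in closed form for all fractional steps and for infinite families of subharmonic steps, with no adjustable parameter. For $q\neq4$ we prove that these steps are stable against all perturbations of the two-dimensional array. At $f=1/2$ every rational winding number has a stable step for generic drive amplitude. We also obtain the limiting widths of the integer steps, exactly for $f=1/2$ and to leading order in the Bessel factor for any $q$.

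## I. INTRODUCTION

An AC current can lock the voltage of a Josephson junction over a finite interval of DC current, known as a Shapiro step.$^1$ In a square array with frustration $f=p/q$ (in lowest terms), whole rows of junctions lock together, and steps also occur at fractions of the single-junction voltage.$^2$

We measure current in units of the critical current $i_0$ and time $\tau$ in units of $\hbar/2ei_0R$, where $R$ is the shunt resistance. The drive per junction is $i(\tau)=i_{DC}+i_{AC}\cos\omega\tau$. On a step the mean voltage per junction is $\nu\omega$, with $\nu=n/m$ in lowest terms. The step is *integer* if $m=1$, *fractional* if $m>1$ divides $q$, and *subharmonic* otherwise. We study $\omega\to\infty$ at fixed $f$, $\nu$ and $a=i_{AC}/\omega$.

Halsey$^3$ and Lee and Halsey$^4$ studied these steps using staircase states, in which the phases are constant along lattice diagonals. Rzchowski, Sohn and Tinkham$^5$ reduced the case $f=1/2$ to a pair of equations. Kim, Kim and Choi$^6$ found series of subharmonic steps from reduced equations and simulations, and Kim and Minnhagen$^7$ computed widths numerically without edge effects.

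The closest work is that of Marino,$^8$ who built on travelling waves found with Halsey.$^9$ From a truncated mode expansion he obtained the first few widths at $f=1/2$ and $1/3$. His fractional widths decay as $\omega^{-2}$ and $\omega^{-3}$ because the expected leading terms cancel. He suggested that this cancellation is general, and that integer widths scale as $J_n(a)^q$. His formulas depend on an assumed range for a free phase, and he left stability and subharmonic steps untreated.

Here we treat all $q\ge2$ and derive that range. For noninteger $\nu$ define

$$Y(t)=\sum_{l}\frac{J_l(a)}{\nu+l}\,e^{i(\nu+l)t},\qquad 
\mu_r=\langle Y^r\rangle=\sum_{l_1+\dots+l_r=-r\nu}\ \prod_{i=1}^r\frac{J_{l_i}(a)}{\nu+l_i}, \tag{1}$$

where brackets denote the time average. Note that $\mu_r=0$ unless $m\mid r$. Our main result is that the staircase step has width

$$\Delta i=\frac{2|C|}{(4\omega)^Q}+O(\omega^{-Q-1}),\qquad Q=\operatorname{lcm}(m,q), \tag{2}$$

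where $C$ is a polynomial in the $\mu_r$. **For every fractional step with $m\ge3$, $C=\mu_q$.** Equations (17) and (21) give $C$ when $m=2$ divides $q$ and when $q\mid m$. In all these cases, and whenever $Q=2m$, $C$ vanishes only at isolated values of $a$.

For $q\ne4$ and $C\neq0$, every current inside the step supports an asymptotically stable state once $\omega$ is large. For the fractional steps at $f=1/2$ and $1/3$, away from the step edges, the required frequency does not depend on the size of the array.

The main idea is to separate the two exponentials in the horizontal supercurrent. If only one is kept and the vertical supercurrent is dropped, the motion is an autonomous flow in a periodic complex time, so it cannot lock. This proves the cancellation for every $q$. Isolating the highest harmonic in this way is familiar from work on Arnold tongues and the semistandard map.$^{10}$

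Our results concern the staircase branch in an array without edges. Other locked states may coexist with it, and injecting current at an edge can change the widths.$^7$ We do not estimate the threshold frequency. Two questions remain open: the sign of one stability exponent at $q=4$, and whether $C\not\equiv0$ for the subharmonic steps not listed above.

Section **II** constructs the locked solutions, section **III** computes the widths, and section **IV** treats stability.

## II. LOCKED SOLUTIONS AT HIGH FREQUENCY

The array is an $L\times M$ torus, with $L$ and $M$ multiples of $q$. It is periodic across the current, as in reference 8, and has a fluctuating twist along the current.$^7$ We write bond fields as pairs (horizontal, vertical) and put

$$k=2\pi f,\qquad \zeta=e^{ik},\qquad s=x+y,\qquad \mathbf e=(1,0).$$

Let $\mathcal V$ be spanned by $\mathbf e$ and the gradients of periodic site functions, and let $P$ be the orthogonal projection onto $\mathcal V$. The gauge-invariant phase differences $\theta$ lie in $(ks,0)+\mathcal V$, and the bond current is $d\theta/d\tau+\sin\theta$. Current conservation and the bias condition say that this current minus $i(\tau)\mathbf e$ is orthogonal to $\mathcal V$. Hence

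$$d\theta/d\tau=i(\tau)\,\mathbf e-P\sin\theta. \tag{3}$$

Set $t=\omega\tau$, $\varepsilon=1/\omega$ and $i_{DC}=\nu\omega+j$. Write $\theta=(\Theta+h,\,v)$, where $\Theta=\nu t+a\sin t+\psi+ks$ and $\psi$ is a constant. Then $u=(h,v)\in\mathcal V$ obeys

$$\dot u=\varepsilon\big[\,j\mathbf e-P(\sin(\Theta+h),\ \sin v)\big], \tag{4}$$

where the dot denotes $d/dt$. We seek solutions of period $T=2\pi m$.

A staircase state depends only on $s$ mod $q$. In $\mathcal V$ this means $h_s=v_s+\phi$ with $\bar v=0$, where a bar denotes the average over $s$. On fields that depend only on $s$,

$$P(\alpha,\beta)=(\bar\alpha+d_s,\ d_s),\qquad d_s=\tfrac12(\alpha_s-\bar\alpha+\beta_s-\bar\beta). \tag{5}$$

Thus staircase states form an invariant subspace. We remove the redundancy between $\psi$ and $\phi$ by requiring $\langle\phi\rangle=0$.

Let $E(t)=e^{i(\nu t+a\sin t)}$, $A=\varepsilon e^{i\psi}$ and $B=\varepsilon e^{-i\psi}$. Equation (4) becomes

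$$\dot u=\varepsilon j\mathbf e+N,\qquad N=A\,E\,X_+(u)+B\,E^*X_-(u)+\varepsilon Z(u), \tag{6}$$

with $X_\pm=\mp P(\zeta^{\pm s}e^{\pm ih}/2i,\ 0)$ and $Z=-P(0,\sin v)$. We now regard $A$, $B$ and $\varepsilon$ as independent small complex numbers.

Split $u=u_0+\tilde u$ with $u_0=\langle u\rangle$. The oscillating part satisfies $\tilde u=\partial_t^{-1}(N-\langle N\rangle)$, where $\partial_t^{-1}$ is the integral with zero mean. This equation is a contraction in the supremum norm, so it has a unique small solution, analytic in $(u_0,A,B,\varepsilon)$. The remaining condition for periodicity is

$$\varepsilon j\mathbf e+\Gamma=0,\qquad \Gamma(u_0;A,B,\varepsilon)=\langle N\rangle. \tag{7}$$

For the rest of this section $\nu$ is not an integer. Then $\langle E\rangle=0$, and $F=\partial_t^{-1}E=-iY$ is periodic. If $B=\varepsilon=0$, the general solution of (6) is

$$u(t)=\exp\big(AF(t)X_+\big)\,u_*, \tag{8}$$

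that is, the flow of $X_+$ for the complex time $AF(t)$. All these solutions are periodic, and their means fill a neighborhood of the origin. Therefore $\Gamma$ vanishes identically when $B=\varepsilon=0$. The same holds when $A=\varepsilon=0$. It follows that

$$\Gamma=\varepsilon\,\Gamma_1(u_0;A,B,\varepsilon)+AB\,\Gamma_2(u_0;A,B)$$

with $\Gamma_1$ and $\Gamma_2$ analytic. Physically $AB=\varepsilon^2$, so (7) reduces to

$$j\mathbf e+\Gamma_1+\varepsilon\Gamma_2=0. \tag{9}$$

At $A=B=\varepsilon=0$ the left side is $j\mathbf e-P(0,\sin v)$. By (5), its derivative with respect to $(j,v)$ at the origin is invertible. The implicit function theorem gives a unique small solution, with $u$ and $j=\mathcal J(A,B,\varepsilon)$ convergent power series in $A$, $B$ and $\varepsilon$.

Call $l=r-r'$ the *harmonic* of a term $A^rB^{r'}$. The shift $s\to s+1$ is equivalent to $(A,B)\to(\zeta A,\zeta^{-1}B)$. The shift $t\to t+2\pi$ acts in the same way, with $e^{2\pi i\nu}$ in place of $\zeta$. By uniqueness, a term of harmonic $l$ in $u$ is $\zeta^{ls}e^{il\nu t}$ times a $2\pi$-periodic function. This gives a *selection rule*: a term survives the average over $s$ only if $q\mid l$, and the time average only if $m\mid l$.

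In particular, $j$ contains only harmonics divisible by $Q$, and its lowest $\psi$-dependent terms are $A^Q$ and $B^Q$. Put $\lambda=iA/4$ and define $C$ by

$$2i\,\mathcal J(A,0,0)=-C\lambda^Q+O(\lambda^{2Q}). \tag{10}$$

We shall see that $C$ is real. Hence

$$j(\psi)=j_0(\varepsilon)-C\,(\varepsilon/4)^Q\sin Q(\psi+\pi/2)+O(\varepsilon^{Q+1}), \tag{11}$$

and the error bound also holds for derivatives in $\psi$. The range of $j(\psi)$ is the step, which proves (2). If $C\neq0$, then $j$ has one maximum and one minimum in each period $2\pi/Q$. Each arc on which $j'(\psi)>0$ therefore covers the whole interior of the step.

## III. THE STEP WIDTHS

### a. Integer Steps: $\nu=n$

Now $K=\langle E\rangle=J_{-n}(a)$, which we assume nonzero. Dividing (7) by $\varepsilon$ and letting $\varepsilon\to0$ gives the static equations of an anisotropic array:

$$K\sin(\psi+ks+v_s)+\sin v_s=c,\qquad \bar v=0,\qquad j=c-\overline{\sin v}, \tag{12}$$

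with $c$ independent of $s$. The solutions below are nondegenerate in $v$, so they persist with corrections $O(\varepsilon)$.

**(a1) $f=1/2$**

Here $v_1=-v_0$, and (12) gives $\tan v_0=-K\sin\psi$ and

$$j=-\frac{K^2\sin\psi\cos\psi}{\sqrt{1+K^2\sin^2\psi}}.$$

The extrema occur at $1+K^2\sin^2\psi=\sqrt{1+K^2}$, so

$$\Delta i=2\Big(\sqrt{1+J_n(a)^2}-1\Big)+O(\omega^{-1}). \tag{13}$$

This is the anisotropic version of the known critical current $\sqrt2-1$.$^{11}$

**(a2) $f=p/q$**

For small $K$ the solution of (12) is analytic in $\hat A=Ke^{i\psi}$ and $\hat B=Ke^{-i\psi}$. Both $c$ and $j$ contain only harmonics divisible by $q$. The symmetry $(\psi,s,v)\to(-\psi,-s,-v)$ makes $j$ odd in $\psi$.

At $\hat B=0$, Eq. (12) reads $e^{-2iv_s}=1+\hat A\zeta^s-2ic\,e^{-iv_s}$, with $c=O(\hat A^q)$. Thus

$$e^{-iv_s}=(1+\hat A\zeta^s)^{1/2}-ic+O(\hat A^{q+1}),$$

and $2ij$ is the average over $s$ of $\hat A\zeta^s(1+\hat A\zeta^s)^{-1/2}$, up to $O(\hat A^{q+1})$. Hence $j=\binom{-1/2}{q-1}K^q\sin q\psi+O(K^{q+2})$, and

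$$\lim_{\omega\to\infty}\Delta i=\frac{2}{4^{q-1}}\binom{2q-2}{q-1}|J_n(a)|^q\,\big[1+O(J_n^2)\big]. \tag{14}$$

This establishes Marino's power law for small $J_n$ and supplies its coefficient.

### b. Fractional Steps: $m\mid q$, $m>1$

To compute (10), we may solve (6) at $B=0$ and then let $\varepsilon\to0$. We use the standard substitution that turns a junction equation into a Riccati equation. Put

$$W_s=e^{-i(v_s+\phi/2)},\qquad g=e^{-i\phi/2},\qquad S=\overline{\sin v}.$$

Then $g^q=\prod_sW_s$ and $2iS=\overline{g/W-W/g}$. Equations (5) and (6) give, for any noninteger $\nu$,

$$\dot W_s=-\frac{\lambda\zeta^s\dot Y}{g}+\frac\varepsilon4\Big[g-\frac{W_s^2}{g}-2i(j+S)W_s\Big]. \tag{15}$$

At $\varepsilon=0$ the solution has the form

$$W_s=w_s-\zeta^sz(t),\qquad g\,\dot z=\lambda\dot Y,\qquad\langle z\rangle=0, \tag{16}$$

with constants $w_s=1+O(\lambda)$.

By the selection rule, $g$, $S$ and $j$ contain only powers of $\lambda^q$. The first term on the right of (15) therefore has harmonics $l\equiv1$ mod $q$. Since $m\mid q$, its time average is zero. So the square bracket has zero time average for each $s$, and this remains true as $\varepsilon\to0$.

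We have $g=1+O(\lambda^q)$ and $z=\lambda Y+O(\lambda^{q+1})$. Also $\langle g\rangle=1+O(\lambda^{2q})$, because $\langle\phi\rangle=0$. Neglecting $O(\lambda^{q+1})$, the averaged bracket gives

$$w_s^2=1-\mu_2\lambda^2\zeta^{2s}-2i\langle j+S\rangle .$$

With $R(\lambda)=(1-\mu_2\lambda^2)^{1/2}$, this says $w_s=R(\lambda\zeta^s)-i\langle j+S\rangle$. Substituting in the expression for $S$ gives, to the same order,

$$2i\langle S\rangle=\overline{\Big\langle\frac1{R(\lambda\zeta^s)-\lambda\zeta^sY}-R(\lambda\zeta^s)\Big\rangle}+2i\langle j+S\rangle .$$

The term $\langle S\rangle$ cancels, and the average over $s$ selects the power $\lambda^q$. Comparing with (10),

$$C=[\lambda^q]\Big\{\sum_{r\ge0}\frac{\mu_r\lambda^r}{R(\lambda)^{r+1}}-R(\lambda)\Big\}, \tag{17}$$

where $[\lambda^q]$ extracts the coefficient of $\lambda^q$.

For $m\ge3$ we have $\mu_2=0$, so $C=\mu_q$. For $m=2$, $C$ is a polynomial in the even moments with positive coefficients. It equals $2\mu_2$ for $q=2$ and $\mu_4+2\mu_2^2$ for $q=4$. The leading width never depends on $p$.

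**(b1) $f=1/2$, $\nu=1/2$**

Equations (1) and (2) give

$$\Delta i=\frac2{\omega^2}\Big|\sum_{l\ge0}\frac{(-1)^lJ_l(a)J_{l+1}(a)}{(2l+1)^2}\Big|+O(\omega^{-3}). \tag{18}$$

The first term is the high-frequency limit of Eq. (29) of reference 8.

**(b2) $f=1/3$**

The terms of $\mu_3$ that dominate at small $a$ give

$$\Delta i_{1/3}\simeq\frac{81}{64\omega^3}\,\big|J_0^2J_1\big|,\qquad 
\Delta i_{2/3}\simeq\frac{81}{64\omega^3}\,\big|J_0\big(J_1^2-\tfrac18J_0J_2\big)\big| . \tag{19}$$

The prefactor is twice that of Eqs. (35) and (38) of reference 8, because the full range of the sine in (11) is accessible. The sign of the $J_0J_2$ term is opposite to the one printed there.

### c. Subharmonic Steps

**(c1) $q\mid m$**

Here $Q=m$. The constants $w_s=\langle W_s\rangle$ contain only harmonics divisible by $m$, so they share one value $w=1+O(\lambda^m)$. With $y=z/w$ we have $g=w(1-y^q)^{1/q}$, and (16) integrates to

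$$\chi(y)\equiv\int_0^y(1-y_1^q)^{1/q}\,dy_1=\lambda Y/w^2 .$$

There is no constant of integration, since both sides have harmonics $l\equiv1$ mod $q$ and hence zero mean.

Average (15) over both $s$ and $t$. Its first term drops out because $\sum_s\zeta^s=0$. In the bracket use

$$\overline W=w,\qquad \overline{W^2}=w^2(1+\delta_{q,2}\,y^2),\qquad \overline{1/W}=\frac1{w(1-y^q)} .$$

The result is

$$2ij=-(1+\delta_{q,2})\,\big\langle y^q(1-y^q)^{1/q-1}\big\rangle . \tag{20}$$

Define numbers $\gamma_r$ by $y^q(1-y^q)^{1/q-1}=\sum_r\gamma_r\chi^r$. Then

$$C=(1+\delta_{q,2})\,\gamma_m\,\mu_m . \tag{21}$$

Since $dy/d\chi=(1-y^q)^{-1/q}$, induction shows that every coefficient of $y/\chi$, as a series in $\chi^q$, is positive. Hence $\gamma_r>0$ for every positive multiple $r$ of $q$. The first two values are $\gamma_q=1$, in agreement with (17), and $\gamma_{2q}=1-1/q+1/(q+1)$. For example, $C=\frac53\mu_4$ at $f=1/2$, $\nu=1/4$.

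**(c2) General $m$**

Substitute (8) into (6) at $B=0$, now letting $u_*$ depend on time. Averaging and letting $\varepsilon\to0$ gives

$$\sum_{r\ge0}\frac{(-4\lambda)^r\mu_r}{r!}\,\big(\operatorname{ad}_{X_+}\big)^r(j\mathbf e+Z)(u_*)=0,$$

where $\operatorname{ad}$ denotes the Lie bracket. The condition $\langle\phi\rangle=0$ is also a series in the variables $\lambda^r\mu_r$. Solving recursively shows that $C$ is a polynomial in the $\mu_r$, homogeneous of weight $Q$ when $\mu_r$ has weight $r$. Its coefficients depend only on $f$ and $Q$. They are real, because the only nonreal coefficient in (15), written in terms of $2ij$ and $2iS$, is $\zeta^s$, which is conjugated by $s\to-s$.

The coefficient of $\mu_Q$ can be read off from a winding number with denominator $Q$, for which all lower moments vanish. By (21) it is $(1+\delta_{q,2})\gamma_Q>0$. In particular, when $Q=2m$,

$$C=(1+\delta_{q,2})\gamma_{2m}\,\mu_{2m}+\text{const}\cdot\mu_m^2 . \tag{22}$$

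### d. Dependence on the AC Amplitude

Since $F(t+2\pi)=e^{2\pi i\nu}F(t)$, we have

$$Y(t)=\frac{e^{-i\pi\nu}}{2\sin\pi\nu}\int_t^{t+2\pi}E\,dt_1 .$$

Thus $C$ is an entire function of $a$, and its zeros are isolated unless it vanishes identically.

For large $a$, apply stationary phase at $t_1=\pi/2$ mod $\pi$, and put $x_\pm=\cos(a-\pi/4\pm\pi\nu/2)$. Up to $o(1)$, the function $(a/2\pi)^{1/2}\sin(\pi\nu)\,Y$ equals $x_-$ for $|t|<\pi/2$ and $e^{i\pi\nu}x_+$ for $|t-\pi|<\pi/2$. It is uniformly bounded by van der Corput's lemma. Dominated convergence gives, for $m\mid r$,

$$\mu_r=\frac{(2\pi/a)^{r/2}}{2\sin^r\pi\nu}\Big[x_-^r+(-1)^{r\nu}x_+^r+o(1)\Big]. \tag{23}$$

Because $\sin\pi\nu\ne0$, we can let $a\to\infty$ in steps of $2\pi$ with $x_-\neq0$ and any prescribed real ratio $x_+/x_-$.

Taking $x_+=0$ makes all these moments nonzero and the even ones positive. So neither (17) nor (21) vanishes identically.

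For (22), choose $x_+=\pm x_-$ so that the leading term of $\mu_m$ cancels. This is possible because $m$ and $n$ are not both even. Then $\mu_{2m}$ dominates $\mu_m^2$, and again $C\not\equiv0$.

When $q=2$, either $q\mid m$ or $Q=2m$. Together with (13), this shows that at $f=1/2$ every rational $\nu$ has a step at large $\omega$, except possibly at isolated values of $a$.

## IV. STABILITY

We now allow arbitrary perturbations in $\mathcal V$. A Floquet mode $e^{\Lambda\tau}\xi(t)$, with $\xi$ periodic, satisfies

$$\dot\xi=-\varepsilon\big[\Lambda\xi+P(\xi_H\cos\theta_H,\ \xi_V\cos\theta_V)\big]. \tag{24}$$

Each wave vector $\boldsymbol\kappa$ carries one mode of $\mathcal V$. Its unit polarization $\eta=(\eta_H,\eta_V)$, with $\eta_H\geq0$, satisfies

$$\eta_H^2=\rho(\boldsymbol\kappa)=\frac{\sin^2(\kappa_x/2)}{\sin^2(\kappa_x/2)+\sin^2(\kappa_y/2)},$$

and $\eta=\mathbf e$ at $\boldsymbol\kappa=0$. Equation (24) couples only the $q$ wave vectors $\boldsymbol\kappa+l(k,k)$. We label each such sector by a member with $|\kappa_y|\le\pi/q$.

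### a. Fractional and Subharmonic Steps

The one-period map of a sector is $1+\varepsilon T\mathcal K(\varepsilon)$, where $\mathcal K$ is analytic and $\mathcal K(0)$ is diagonal with entries $-(1-\rho)$. The entries with $l\ne0$ are bounded away from zero, independently of $L$ and $M$. So only the exponent with $l=0$ can approach zero, and only when $\eta_V$ is small.

In that case the exponent is simple and analytic in $\varepsilon$. Its Taylor coefficients are continuous in $\psi$, $\boldsymbol\kappa$ and $\eta$, regarded as independent variables on a compact set. The error terms in its expansion are therefore uniform in the size of the array.

Normalize the mean amplitude of the $l=0$ mode to one. Projecting (24) on that mode and using $\cos\theta_V=1+O(\varepsilon^2)$ gives

$$\Lambda=-|\eta_V|^2-\eta_H\Big\langle\overline{e^{-i\boldsymbol\kappa\cdot\mathbf r}\,\xi_H\cos(\Theta+h)}\Big\rangle+O(\varepsilon^2|\eta_V|). \tag{25}$$

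In a mode of weight $\rho$, a horizontal source $b(t)$ drives the linear response $\dot h=-\varepsilon[\rho b+(1-\rho)h]$. The staircase itself has $\rho=1/2$. Put $F_2=\partial_t^{-1}F$ and $\rho_\pm=\rho(\boldsymbol\kappa\pm(k,k))$. The parts of harmonic $+1$ are

$$h^{(+)}=\frac{e^{i(\psi+ks)}}{2i}\Big[-\frac{\varepsilon F}2+\frac{\varepsilon^2F_2}4\Big],$$

$$\xi_H^{(+)}=\frac{\eta_H}{2}\,e^{i\boldsymbol\kappa\cdot\mathbf r}e^{i(\psi+ks)}\Big[-\varepsilon\rho_+F+\varepsilon^2\rho_+(1-\rho_+)F_2\Big],$$

up to $O(\varepsilon^3+\varepsilon^2|\eta_V|^2)$. The part $h^{(-)}$ is the conjugate of $h^{(+)}$. The part $\xi_H^{(-)}$ is obtained by conjugating $e^{i(\psi+ks)}$, $F$ and $F_2$, and replacing $\rho_+$ by $\rho_-$.

Nothing else enters (25) through order $\varepsilon^2$, for two reasons:

- A time-independent correction of order $\varepsilon$ to $u$ or $\xi$ would need a source of harmonic $\pm2$. Its mean is proportional to $\langle EF\rangle=0$.
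- The terms cubic in $E$ and $E^*$ have harmonic $\pm1$ or $\pm3$. The former have zero mean. The latter are proportional to $\langle EF^2\rangle=0$, since $\partial_t^{-1}(EF)$ is $F^2/2$ plus a constant.

Let $\sigma_r=\sum_lJ_l(a)^2/(\nu+l)^r$, so that $\sigma_2>0$. We need the averages $\langle E^*F\rangle=-i\sigma_1$, $\langle E^*F_2\rangle=-\sigma_2$ and $\langle EF_2\rangle=\mu_2$. Terms of harmonic $\pm2$ survive only if $Q=2$, and then $\rho_+=\rho_-$. Equation (25) becomes

$$\Lambda=-|\eta_V|^2-\frac{i\varepsilon\sigma_1}{4}\eta_H^2(\rho_+-\rho_-)-\frac{\varepsilon^2}{4}\eta_H^2D+O(\varepsilon^2|\eta_V|+\varepsilon^3), \tag{26}$$

$$D=\sigma_2\Big[(\rho_+-\tfrac12)^2+(\rho_--\tfrac12)^2\Big]+2\delta_{Q,2}\Big[\rho_+(1-\rho_+)+\tfrac14\Big]\mu_2\cos2\psi . \tag{27}$$

The sector $\boldsymbol\kappa=0$ needs a sharper statement. Differentiating (4) with respect to $\psi$ shows that $\xi_0=\mathbf e+\partial_\psi u$ solves (24) with $\Lambda=0$ and an added source $\varepsilon j'\mathbf e$. Pairing it with the periodic adjoint mode $\xi^\dagger$ gives $\Lambda\langle\xi^\dagger\cdot\xi_0\rangle=-j'\langle\xi^\dagger\cdot\mathbf e\rangle$. Both $\xi_0$ and $\xi^\dagger$ equal $\mathbf e+O(\varepsilon)$, so

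$$\Lambda=-j'(\psi)\,[1+O(\varepsilon)]\qquad(\boldsymbol\kappa=0). \tag{28}$$

States with $j'<0$ are therefore unstable.

Now let $j'>0$, fix $L$ and $M$, and take $\omega$ large. The sector $\boldsymbol\kappa=0$ is stable by (28). Sectors with $\kappa_y\ne0$ are stable because $\eta_V\neq0$.

There remain the sectors with $\kappa_y=0$ and $\kappa_x\ne0$. When $Q=2$, Eq. (11) gives $j'=\frac14\varepsilon^2\mu_2\cos2\psi+O(\varepsilon^3)$, so the last term of (27) is at least $-O(\varepsilon)$. The first term is positive unless $\cos(k+\kappa_x)=\cos k=\cos(k-\kappa_x)$. This requires $\kappa_x=\pi$ and $\cos k=0$, that is, $q=4$.

**For $q\ne4$, every state with $j'>0$ is thus asymptotically stable.** The stable range of $Q\psi$ is an interval of length $\pi+O(\omega^{-1})$, and it sweeps the whole step. For $q=4$, only the exponent at $\boldsymbol\kappa=(\pi,0)$ is left undecided.

For $Q=2$ and $Q=3$ the frequency threshold can be chosen independently of $L$ and $M$. Restrict $\psi$ to $j'\ge\delta\varepsilon^Q$, with $\delta>0$ fixed. The error $O(\varepsilon^2|\eta_V|)$ in (26) is at most $\frac12|\eta_V|^2+O(\varepsilon^4)$.

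- For $Q=2$, $D$ has a positive lower bound in all sectors, so $\operatorname{Re}\Lambda<0$.
- For $Q=3$, the coefficient of $\varepsilon^3$ in $\operatorname{Re}\Lambda$ is continuous. By (28) it is at most $-\delta+O(\varepsilon)$ at $\boldsymbol\kappa=0$, $\eta=\mathbf e$. Since $D\ge0$, we get $\operatorname{Re}\Lambda<0$ in a neighborhood of that point that does not depend on $\varepsilon$. Outside it, either $|\eta_V|$ or $D$ is bounded below, because small $\eta_V$ forces small $\kappa_y$.

### b. Integer Steps

As $\varepsilon\to0$ the exponents tend to those of the static state (12). That state is linearly stable when its stiffness matrix is positive definite.$^{12}$

**(b1) $f=1/2$**

The vertical bonds have stiffness $\beta=\cos v_0>0$. The two kinds of horizontal bond have stiffnesses with sum $\Sigma=2K^2\beta\sin^2\psi$ and difference $\Delta=2K\beta\cos\psi$. Each sector other than $\boldsymbol\kappa=0$ has a $2\times2$ stiffness matrix with positive trace and determinant

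$$(\Sigma+2\beta)^2-(\Sigma\cos\kappa_x+2\beta\cos\kappa_y)^2-\Delta^2\sin^2\kappa_x .$$

Put $\varrho=|\cos\kappa_x|$. The determinant is at least

$$(1-\varrho)\big[(1+\varrho)(\Sigma^2-\Delta^2)+4\beta\Sigma\big]\ \ge\ (1-\varrho^2)(\Sigma^2-\Delta^2+2\beta\Sigma)=\frac{4j'}{\beta}\sin^2\kappa_x .$$

Suppose $j'>0$, which implies $\Sigma>0$. The determinant is then positive for $\sin\kappa_x\neq0$ by this bound, and for $\sin\kappa_x=0$ by inspection. In the sector $\boldsymbol\kappa=0$, the stiffness in $v_0$ is positive, and eliminating $v_0$ leaves a stiffness proportional to $j'$. Every interior point of the limiting step (13) is therefore stable at large $\omega$.

**(b2) $q\ge3$**

Fix the array and take $K$ small. Sectors with $\kappa_y\neq0$ are stable, and the sector $\boldsymbol\kappa=0$ is stable when $j'>0$, by the argument for (28).

For $\kappa_y=0$, the static response to a horizontal source $b$ is $-\rho b/(1-\rho)$. Projecting as in (25) gives

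$$\Lambda=\frac{K^2}4\Big[\frac{\rho_+}{1-\rho_+}+\frac{\rho_-}{1-\rho_-}-2\Big]+O(K^3)=\frac{K^2\cos2\pi f\,(1-\cos\kappa_x)}{4\sin^2\pi f}+O(K^3). \tag{29}$$

For small $J_n(a)$, the step (14) is thus stable when $1/4<f<3/4$. For $0<f<1/4$ and $3/4<f<1$, the staircase is unstable on integer steps with small $J_n(a)$, although it is stable on the fractional steps.
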